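\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{corx}[thmx]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\GTwo}{\mathrm G_2}
\newcommand{\Mod}{\mathcal M}
\newcommand{\hMod}{\mathrm h\mathcal M}
\newcommand{\std}{\mathrm{std}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\J}{\mathrm J}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\rk}{rk}
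\DeclareMathOperator{\Hom}{Hom}

\title[Homotopy Groups of Infinite Rank]{All Higher Homotopy Groups of a $\GTwo$-Moduli Space may have Infinite Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the moduli space of torsion-free $\GTwo$-structures on Joyce's first example has an infinite homotopy group in every degree $k\geq2$. The ranks grow at least exponentially, and infinitely many of them are infinite. For a second, simply connected generalised Kummer construction, we show that an infinite wedge of two-spheres is a homotopy retract of a path component of the moduli space, so that every higher homotopy group has infinite rank. The spheres are obtained from families of Eguchi-Hanson spaces by the monodromy of families of $K3$ surfaces. They are detected by Whitehead products and by intersection with loci of symmetric $\GTwo$-structures.
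\end{abstract}

\maketitle

\section{Introduction}

Joyce's article \cite{Joyce96} contains both the first closed manifold $(M_\J,\varphi_\J)$ with holonomy $\GTwo$ and the local theory of the \emph{moduli space}
\[
\Mod(M)=\mathcal G_2^{\mathrm{tf}}(M)/\Diff(M)_0
\]
of torsion-free $\GTwo$-structures: the period map $P\colon\Mod(M)\to H^3(M;\R)$ is a local diffeomorphism.

Much less is known globally. The moduli space can be disconnected \cite{CGN,Wallis}. Crowley, Goette and Hertl \cite{CGH} found the first non-contractible path components, and proved that $\pi_2(\Mod(M_\J),[\varphi_\J])$ has at least $3^{12}$ elements. Hertl \cite{Hertl} then showed that this group contains $\Z^{12}$, and found free abelian subgroups of finite rank in $\pi_2$ for further examples. These results concern finitely many classes of degree two, and the question of higher degrees is raised in \cite{CGH}. Our first main result covers all higher degrees.

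\begin{thmx}\label{thm:A}
For Joyce's first example, $\pi_k(\Mod(M_\J),[\varphi_\J])$ is infinite for every $k\geq2$. More precisely,
\[
\rk\pi_2\bigl(\Mod(M_\J),[\varphi_\J]\bigr)\geq36
\qquad\text{and}\qquad
\rk\pi_k\bigl(\Mod(M_\J),[\varphi_\J]\bigr)\geq3\,\rk\pi_k(S^2\vee S^2).
\]
\end{thmx}

For $k=3,4,5,6,7,\dots$ the bound is $9,6,9,18,33,\dots$, and it is asymptotic to $3\cdot2^{k-1}/k$.

The $K3$ surface indicates what the best possible statement would be. A component of its space of marked Ricci-flat metrics is the complement, in a contractible manifold, of infinitely many walls of codimension three. Its second homotopy group therefore has infinite rank, see \cite{Giansiracusa,Baraglia}. This rests on the global Torelli theorem, which is not at our disposal in dimension seven. Nevertheless, our second main result shows that infinite rank also occurs there.

\begin{thmx}\label{thm:B}
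There is a simply connected generalised Kummer construction $(M',\varphi')$ with holonomy $\GTwo$ and the following property. If $X\subseteq\Mod(M')$ is the path component of $[\varphi']$, then there are maps
\[
\bigvee_{l\in\Z}S^2\longrightarrow X\longrightarrow\bigvee_{l\in\Z}S^2
\]
whose composition is a homotopy equivalence.
\end{thmx}

The manifold $M'$ resolves the quotient of Joyce's first orbifold by two translations. By the Hilton-Milnor theorem, Theorem \ref{thm:B} has the following consequence.

\begin{corx}\label{cor:C}
For all $k\geq n\geq2$, the group $\pi_k(\Mod(M'),[\varphi'])$ has a direct summand isomorphic to $\bigoplus_{l\in\Z}\pi_k(S^n)$. In particular, it has infinite rank for every $k\geq2$.
\end{corx}

The homotopy groups of a manifold are countable, so these ranks are as large as possible. For Joyce's first example the same method gives the following.

\begin{thmx}\label{thm:D}
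If $X\subseteq\Mod(M_\J)$ is the path component of $[\varphi_\J]$, then $H_{16}(X;\Z)$ has a free direct summand of infinite rank. The group $\pi_k(X)$ has infinite rank for some $k$ with $2\leq k\leq16$, and for infinitely many $k$ altogether.
\end{thmx}

We do not know whether $\pi_2(\Mod(M_\J),[\varphi_\J])$ itself has infinite rank.

\vspace{6pt}

Let us sketch the proofs. We start from the two-spheres of \cite{CGH}, which vary the complex structure of the Eguchi-Hanson space at one singular torus, and we move them by diffeomorphisms that preserve $X$. To find such diffeomorphisms, we view the manifold as a resolution of a quotient of $T^3\times K3$, as Joyce and Karigiannis do in \cite[Section 7]{JK}, and we lead the $K3$ surface around loops in an equivariant period domain. Period domains of this kind are familiar from real Enriques surfaces \cite{DIK}. Thakar \cite{Thakar} has used gluing in families to show, for another Joyce manifold, that certain diffeomorphisms induced by linear maps of $T^7$ preserve a path component. Ours differ in that they move the exceptional classes.

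For $M_\J$, we obtain a sphere for every positive root of a root system of type $3D_4$. The Whitehead products of these spheres act by derivations on the homotopy Lie algebra of $M_\J$, and computing this action proves Theorem \ref{thm:A}. In degree two, this is a dual form of Hertl's method \cite{Hertl}, which uses derivations of Sullivan models.

Such invariants take values in finite-dimensional vector spaces, so Theorems \ref{thm:B} and \ref{thm:D} need a different idea. The $\GTwo$-structures that admit a given involution form a closed submanifold of $\Mod(M)$ with trivial normal bundle. It is an analogue of the special cycles of Millson and Raghunathan in locally symmetric spaces \cite{MR}. On $M'$ we find an involution for which this submanifold has codimension two. The periods would allow it to meet our sphere in two antipodal points, but the homology class of the fixed set of the involution rules out one of them. The Pontryagin-Thom collapse along infinitely many disjoint translates then gives the retraction. On $M_\J$ our involution has a locus of codimension $16$, which explains the weaker conclusion of Theorem \ref{thm:D}.

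\vspace{10pt}
\noindent\textbf{Outline of the Paper:}
Section \ref{sec:prelim} states the results we use from the literature. Section \ref{sec:kummer} describes the two orbifolds and their families of resolutions. In Section \ref{sec:monodromy} we construct diffeomorphisms that preserve a path component. Theorem \ref{thm:A} is proved in Section \ref{sec:whitehead}, and Theorems \ref{thm:B} and \ref{thm:D} in Section \ref{sec:cycles}. Appendix \ref{sec:appendix} contains the gluing estimates needed in Section \ref{sec:monodromy}.

\section{Preliminaries}\label{sec:prelim}

Throughout, $M$ is a closed, simply connected seven-manifold. Homology and cohomology have real coefficients unless stated otherwise, and $K$ denotes a constant that may change from line to line. We normalise $dd^c$ so that $dd^c|v|^2$ is the standard K\"ahler form on $\C^n$.

A hyperk\"ahler triple $(\omega_1,\omega_2,\omega_3)$ on a four-manifold $S$ gives a torsion-free $\GTwo$-structure $\varphi$ on $\R^3\times S$ with Hodge dual $\vartheta$, where
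\begin{equation}\label{eq:triple}
\varphi=dx^{123}-\sum_{j=1}^3dx^j\wedge\omega_j,\qquad
\vartheta=\tfrac12\omega_1^2-dx^{23}\wedge\omega_1-dx^{31}\wedge\omega_2-dx^{12}\wedge\omega_3.
\end{equation}
The standard form $\varphi^\std$ on $\R^7$ belongs to the triple $(dx^{45}+dx^{67},\,dx^{46}-dx^{57},\,dx^{47}+dx^{56})$. Likewise, a Calabi-Yau threefold $(Y,\omega,\Omega)$ gives the forms
\begin{equation}\label{eq:CY}
\varphi=-dx\wedge\omega+\operatorname{Re}\Omega,\qquad
\vartheta=\tfrac12\omega^2+dx\wedge\operatorname{Im}\Omega
\end{equation}
on $\R\times Y$. For each $j$, the pair \eqref{eq:triple} has the form \eqref{eq:CY} with $x=x^j$ and $Y=\C\times(S,I_j)$.

\begin{theorem}[Slice Theorem, {\cite[Section 10.4]{JoyceBook}, \cite[Appendix A]{CGH}}]\label{thm:slice}
The space $\Mod(M)$ is a Hausdorff manifold. Every torsion-free $\varphi$ has a finite stabiliser $\Aut(\varphi)\leq\Diff(M)$ and lies in arbitrarily small $\Aut(\varphi)$-invariant subsets $S_\varphi\subseteq\mathcal G_2^{\mathrm{tf}}(M)$ such that
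\begin{itemize}
\item[(i)] the maps from $S_\varphi$ to $\Mod(M)$ and to $H^3(M)$ are open embeddings,
\item[(ii)] every diffeomorphism that maps some element of $S_\varphi$ into $S_\varphi$ lies in $\Aut(\varphi)$.
\end{itemize}
\end{theorem}

The homotopy moduli space $\hMod(M)=\mathcal G_2^{\mathrm{tf}}(M)/\!\!/\Diff(M)_0$ classifies $M$-bundles with structure group $\Diff(M)_0$ and a fibrewise torsion-free $\GTwo$-structure.

\begin{theorem}[{\cite[Theorem B]{CGH}}]\label{thm:comparison}
Over each path component, $\hMod(M)\to\Mod(M)$ is a fibration whose fibre is the classifying space of a finite group. In particular, it induces an isomorphism on $\pi_k\otimes\Q$ for $k\geq2$.
\end{theorem}

Let $\varphi$ be a closed $\GTwo$-structure and $\vartheta$ a closed four-form. We call $(\varphi,\vartheta)$ an \emph{$(A,\varepsilon)$-pair at scale $t$} if $g_\varphi$ has injectivity radius at least $t/A$ and curvature bounded by $At^{-2}$, and if $e=\ast_\varphi\varphi-\vartheta$ satisfies
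\[
\|e\|_t:=\|e\|_{C^0}+t^{-7/2}\|e\|_{L^2}+t^{1/2}\|de\|_{L^{14}}\leq\varepsilon.
\]

\begin{theorem}[{\cite[Theorem 11.6.1]{JoyceBook}, \cite[Theorem 6.2]{CGH}}]\label{thm:perturb}
For every $A$ there are $\varepsilon_0,K>0$ such that each $(A,\varepsilon)$-pair with $\varepsilon\leq\varepsilon_0$ determines a torsion-free $\GTwo$-structure $\tilde\varphi$, cohomologous to $\varphi$, with $\|\tilde\varphi-\varphi\|_{C^0}\leq K\varepsilon$. In a bundle of such pairs over a compact base, $\tilde\varphi$ depends continuously on the parameter.
\end{theorem}

Our hypotheses are scale invariant, and they become those of the cited theorems if one rescales so that $t=\varepsilon^2$. The form $\tilde\varphi$ is the limit of an iteration that involves no choices. Hence it depends only on $(\varphi,\vartheta)$, and its construction commutes with rescalings and diffeomorphisms.

Finally, let $\Lambda$ be the $K3$ lattice. The next statement combines the Torelli theorem, the surjectivity of the period map and Yau's theorem, see \cite[Chapter VIII]{BHPV} and \cite[Section 7.3]{JoyceBook}.

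\begin{theorem}\label{thm:torelli}
Let $p_1,p_2,p_3\in\Lambda\otimes\R$ be pairwise orthogonal with equal positive squares. They are the classes of a hyperk\"ahler triple on a marked $K3$ surface if and only if no $\lambda\in\Lambda$ with $\lambda^2=-2$ is orthogonal to all of them. The marked surface with its triple is unique up to unique isomorphism, and these surfaces form a smooth family.
\end{theorem}

\section{Two Generalised Kummer Constructions}\label{sec:kummer}

The following commuting involutions of $T^7=\R^7/\Z^7$ preserve $\varphi^\std$:
\begin{align*}
\alpha(x)&=(x_1,\,x_2,\,x_3,\,-x_4,\,-x_5,\,-x_6,\,-x_7),\\
\beta(x)&=(x_1,\,-x_2,\,-x_3,\,x_4,\,x_5,\,\tfrac12-x_6,\,-x_7),\\
\gamma(x)&=(-x_1,\,x_2,\,-x_3,\,x_4,\,\tfrac12-x_5,\,x_6,\,\tfrac12-x_7),\\
\delta_1(x)&=(x_1,\,\tfrac12-x_2,\,\tfrac12-x_3,\,x_4,\,x_5,\,-x_6,\,\tfrac12-x_7),\\
\delta_2(x)&=(-x_1,\,\tfrac12-x_2,\,x_3,\,\tfrac12-x_4,\,x_5,\,x_6,\,-x_7).
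\end{align*}
The group $\Gamma_\J=\langle\alpha,\beta,\gamma\rangle\cong\Z_2^3$ gives Joyce's first example, in the coordinates of \cite[Section 12.2]{JoyceBook}. We set $\Gamma'=\langle\alpha,\beta,\gamma,\delta_1,\delta_2\rangle\cong\Z_2^5$. We write $\Gamma$ for either group and $O=T^7/\Gamma$.

\begin{lemma}\label{lem:group}
\begin{itemize}
\item[(i)] The listed generators are the only non-trivial elements of $\Gamma$ with fixed points. Each fixes sixteen three-tori, and all these tori are pairwise disjoint.
\item[(ii)] The space $O$ is simply connected.
\item[(iii)] For $\nu\in\{\alpha,\beta,\gamma\}$, the group $\Gamma_\J/\langle\nu\rangle$ permutes the tori fixed by $\nu$ freely. The group $\Gamma'/\langle\alpha\rangle$ permutes the tori fixed by $\alpha$ simply transitively.
\end{itemize}
\end{lemma}

\begin{proof}
Every element has the form $x\mapsto Dx+\frac12\sum_{j\in J}e_j$ with $D$ diagonal. It has a fixed point if and only if $J$ is disjoint from $I=\{j:D_{jj}=1\}$. The $32$ elements of $\Gamma'$ are obtained by combining a set $I$ and a set $J$ from the same row of this table:
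\[
\begin{array}{l|l}
I&J\\\hline
1234567,\ \ 123&\emptyset,\ \ 2367,\ \ 345,\ \ 24567\\
145,\ \ 167&6,\ \ 237,\ \ 3456,\ \ 2457\\
246,\ \ 257&57,\ \ 2356,\ \ 347,\ \ 246\\
347,\ \ 356&567,\ \ 235,\ \ 3467,\ \ 24
\end{array}
\]
The disjoint combinations give the identity and the five generators. In particular, the product of two distinct generators has no fixed point, and (i) follows.

By Armstrong's theorem \cite{Armstrong}, $\pi_1(O)$ is the group of all lifts of elements of $\Gamma$ to $\R^7$, modulo the subgroup generated by the lifts with fixed points. This subgroup maps onto $\Gamma$. It contains $\Z^7$ because every coordinate is reversed by some generator. This proves (ii).

In units of $\frac12$, the elements $\beta,\gamma,\delta_1,\delta_2$ shift the $\alpha$-tori by $e_6$, $e_5+e_7$, $e_7$, $e_4$. The elements $\alpha,\gamma$ shift the $\beta$-tori by $e_6$, $e_7$, and $\alpha,\beta$ shift the $\gamma$-tori by $e_5+e_7$, $e_7$. Each list is linearly independent modulo $2$, which proves (iii).
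\end{proof}

For $\Gamma_\J$, let $\mathsf A$ be the set of all twelve singular components of $O$. For $\Gamma'$, let $\mathsf A$ consist of the one component that comes from $\alpha$. We choose a torus $T_a\subseteq T^7$ over each $a\in\mathsf A$. By Lemma \ref{lem:group}, the component $a$ has a neighbourhood $T_a\times B^4/\Z_2$.

\subsection{The Families of Resolutions}
Let $T$ be a fixed torus and $\zeta$ a constant unit vector tangent to it. Near $T$, the form $\varphi^\std$ has the shape \eqref{eq:CY} with $dx=\zeta^\flat$. This defines a complex structure $I_\zeta$ on the normal space. We blow up the origin of $(\R^4,I_\zeta)/\Z_2$ and replace $\omega$ in \eqref{eq:CY} by
\begin{equation}\label{eq:glue}
\omega_t=\omega+dd^c\bigl(\psi(\rho/\rho_0)\,t^2k(\rho/t^2)\bigr),
\qquad
y+k(y)=\sqrt{1+y^2}+\log\frac{y}{1+\sqrt{1+y^2}}.
\end{equation}
Here $\rho$ is the squared distance to $T$, the constant $\rho_0>0$ is small, and $\psi$ is a cut-off function that equals $1$ on $[0,1]$ and $0$ on $[2,\infty)$. The function $y+k(y)$ is the Eguchi-Hanson potential, and $yk(y)$ is a smooth function of $y^{-2}$ near $y=\infty$. The blow-up and the resulting pair of forms do not change if $\zeta$ is replaced by $-\zeta$.

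Given $\zeta=(\zeta_a)\in(S^2)^{\mathsf A}$, we resolve $T_a$ in the direction $\zeta_a$ and extend this choice equivariantly. Every other fixed torus is tangent to exactly one of $e_1,e_2,e_3$, and we resolve it in that direction. This choice is invariant as well, because $\Gamma$ acts by diagonal matrices. Passing to the quotient, we obtain a smooth bundle of resolutions $\pi\colon M_\zeta\to O$ over $(S^2)^{\mathsf A}$. As in \cite[Section 5]{CGH}, the Seifert--van Kampen theorem gives $\pi_1(M_\zeta)\cong\pi_1(O)=1$.

The error $e$ of the glued pair is supported where $\rho_0\leq\rho\leq2\rho_0$, and it is $O(t^4)$ together with its derivatives. So $\|e\|_t=O(t^{1/2})$, and for small $t$, Theorem \ref{thm:perturb} provides a continuous family of torsion-free structures $\tilde\varphi_{\zeta,t}$. They have holonomy $\GTwo$ by \cite[Proposition 10.2.2]{JoyceBook}. Varying a single $\zeta_a$ gives the bundles of \cite{CGH}.

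The base $(S^2)^{\mathsf A}$ is simply connected, so we can identify all fibres with one manifold $M$, uniquely up to isotopy. We write $M_\J$ or $M'$ for $M$ according to the group. All $\tilde\varphi_{\zeta,t}$ lie in one path component $X\subseteq\Mod(M)$. The cut-off procedures in \cite{Joyce96,CGH} differ from \eqref{eq:glue} by terms of order $t^4$ on fixed annuli, and linear interpolation shows that they lead to the same component. Thus $[\varphi_\J]\in X$ for $\Gamma_\J$. For $\Gamma'$, we let $\varphi'$ be any of the forms $\tilde\varphi_{\zeta,t}$.

\subsection{Cohomology}
Let $\tau_T$ be the Thom class of the exceptional set $T\times\CP^1$, co-oriented by $I_\zeta$. By the Mayer-Vietoris sequence, see \cite[Chapter 12]{JoyceBook},
\begin{equation}\label{eq:cohomology}
H^\ast(M)=\pi^\ast H^\ast(O)\oplus\Bigl(\bigoplus_TH^{\ast-2}(T)\wedge\tau_T\Bigr)^\Gamma ,
\end{equation}
and $\pi^\ast$ is injective. We have $H^2(O)=0$, and the seven monomials of $\varphi^\std$ form a basis of $H^3(O)$. A component $a\in\mathsf A$ contributes the summand $H^{\ast-2}(T_a)\wedge\tau_a$. We denote the class of its exceptional curve by $E_a\in H_2(M)$, so that $\tau_a(E_a)=-2$. The classes $\tau_a$ and $E_a$ vary continuously with $\zeta$, so they are constant under our identification of the fibres. If $S^1_j\subseteq T_a$ is the circle in direction $e_j$, then \eqref{eq:CY} gives
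\begin{equation}\label{eq:periods}
\int_{S^1_j\times E_a}\tilde\varphi_{\zeta,t}=-c\,t^2\langle\zeta_a,e_j\rangle
\end{equation}
for a constant $c>0$.

\section{Monodromy of Joyce's Resolutions}\label{sec:monodromy}

Let $\Delta\leq\Diff(M)$ be the group of diffeomorphisms that preserve the path component $X$. In this section we construct elements of $\Delta$ from loops of $K3$ surfaces.

Let $\nu\in\{\alpha,\beta,\gamma\}$ if $\Gamma=\Gamma_\J$, and let $\nu=\alpha$ if $\Gamma=\Gamma'$. After a translation and a signed permutation of the coordinates that preserves $\varphi^\std$, we may write $\nu=(\id,-\id)$ on $T^3\times T^4$. The group $G=\Gamma/\langle\nu\rangle$ acts on $T^3$ and on $T^4/\Z_2$, and it permutes the sixteen nodes freely. We define characters by $g^\ast dx^j=\chi_j(g)\,dx^j$ for $j=1,2,3$. They are distinct and non-trivial, and $\chi_1\chi_2\chi_3=1$.

Fix $i\in\{1,2,3\}$, and let $S$ be the Kummer surface of $(T^4,I_i)$. A \emph{$G$-triple} on a $K3$ surface with a $G$-action is a hyperk\"ahler triple with $g^\ast\omega_j=\chi_j(g)\,\omega_j$. Formula \eqref{eq:glue} with a small parameter $s$ defines a K\"ahler form on $S$. The Ricci-flat K\"ahler form in its class, together with a multiple of the flat holomorphic volume form, is a $G$-triple $\omega^s$.

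If we resolve the $\nu$-tori in the direction $e_i$, and every other torus in the coordinate direction it shares with $T^3$, then $M$ is a resolution of $(T^3\times S)/G$. This identifies $H^\ast(T^3\times S)^G$ with the sum of $\pi^\ast H^\ast(O)$ and the summands of the $\nu$-tori in \eqref{eq:cohomology}. The next result is proved in Appendix \ref{sec:appendix}.

\begin{prop}\label{prop:loop}
Let $s$ be sufficiently small. Consider a bundle of $K3$ surfaces over the circle with a fibrewise $G$-action and a fibrewise $G$-triple, whose fibre over the base point is $(S,\omega^s)$. Let $h$ be its monodromy on $H^\ast(S)$. Then some element of $\Delta$ acts on $H^\ast(T^3\times S)^G$ as $\id\otimes h$ and preserves the sum of the remaining summands of $H^2(M)$.
\end{prop}

Let $L_j\subseteq H^2(S)$ be the $\chi_j$-eigenspace, and let $\lambda_j$ be the component of a class $\lambda$ in $L_j$. Each $L_j$ contains $[\omega^s_j]$, so it has Lorentzian signature. Let $\Pi\subseteq\R^4$ be an $I_i$-complex coordinate plane. The tori parallel to $\Pi$ define an elliptic fibration of $S$, with fibre class $u\in L_i$. It has four singular fibres, all of type $\tilde D_4$. Each consists of a central curve $C$ and four exceptional curves $E_p$, and $u=2C+\sum E_p$. The four singular fibres have the same stabiliser $G_\Pi\leq G$, which consists of the elements that shift the nodes by a vector in $\Pi$.

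\begin{prop}\label{prop:walls}
Let $\{i,j,k\}=\{1,2,3\}$ and assume that $\chi_j$ is trivial on $G_\Pi$. Let $h$ be an isometry of $H^2(S;\Z)$ that commutes with $G$ and fixes $u$, $[\omega_j^s]$ and $[\omega_k^s]$. Then $h$ is the monodromy of a bundle as in Proposition \ref{prop:loop}.
\end{prop}

\begin{proof}
Put $p_l=[\omega^s_l]$. Let $\mathcal C_l\subseteq L_l$ be the component of the set of positive vectors that contains $p_l$. Each $\lambda\in H^2(S;\Z)$ with $\lambda^2=-2$ defines a \emph{wall} in $\mathcal C_1\times\mathcal C_2\times\mathcal C_3$, which consists of the triples orthogonal to $\lambda$. The walls form a locally finite family, and they contain neither $p=(p_1,p_2,p_3)$ nor $hp$. If the wall of $\lambda$ is non-empty, then its codimension is the number of non-zero components $\lambda_l$, and $-2\leq\lambda_l^2\leq0$ for each $l$.

As $h$ fixes $u$, it preserves $\mathcal C_i$. We keep $p_j$ and $p_k$ fixed and move $p_i$ along the polygon with vertices
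\[
p_i,\qquad p_i+Ru,\qquad hp_i+Ru,\qquad hp_i .
\]
We claim that for large $R$ this path meets no wall of codimension one.

Suppose that it meets such a wall. Since the wall does not contain $p$, its class satisfies $\lambda_j=\lambda_k=0$. So $\lambda$ has type $(1,1)$ on $S$, and by the Riemann-Roch theorem we may assume that it is effective. Then $\lambda\cdot p_i>0$ and $\lambda\cdot u\geq0$, so the first edge misses the wall. The same argument for $h^{-1}\lambda$ applies to the third edge. For a point $q$ on the second edge, we have $q\cdot u=p_i\cdot u>0$ and $q^2\geq2R\,p_i\cdot u$. If $\lambda\cdot q=0$, then the Cauchy-Schwarz inequality in the negative definite space $L_i\cap q^\perp$ gives
\[
(\lambda\cdot u)^2\leq|\lambda_i^2|\,\frac{(q\cdot u)^2}{q^2}\leq\frac{p_i\cdot u}{R}.
\]
For $R>p_i\cdot u$, this forces $\lambda\cdot u=0$. Hence $\lambda$ is a sum of fibre components.

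Modulo $u$, the fibre components span an orthogonal sum of four negative definite even lattices, so $\lambda$ lies in one of them. Thus $\lambda=cu+\lambda'$, where $c\in\Q$ and $\lambda'$ is a rational combination of the four exceptional curves in a single fibre. Elements outside $G_\Pi$ move these curves to other fibres. Therefore
\[
\lambda'_l=0\quad\Longleftrightarrow\quad\sum_{g\in G_\Pi}\chi_l(g)\,g\lambda'=0 .
\]
We know that $\lambda'_k=0$, and $\chi_i=\chi_k$ on $G_\Pi$ by assumption. So $\lambda_i'=0$ and $\lambda_i=cu$. Now $\lambda\cdot q=0$ gives $c=0$, which contradicts $\lambda\cdot p_i>0$. This proves the claim.

A small perturbation of the path with fixed endpoints also avoids the walls of higher codimension. We rescale the three classes to equal length and apply Theorem \ref{thm:torelli}. This gives a family of marked hyperk\"ahler $K3$ surfaces over an interval. For $g\in G$, the forms $\chi_l(g)\,\omega_l$ are again a hyperk\"ahler triple. So by uniqueness, the action of $G$ on the lattice is induced by a fibrewise action, and the triples are $G$-triples. For the same reason, $h$ is induced by an equivariant isomorphism between the two end fibres. Gluing them gives the required bundle, for a suitable orientation of the circle.
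\end{proof}

We apply this to two kinds of isometries. For $M_\J$, write $H_2(M_\J)=V_\alpha\oplus V_\beta\oplus V_\gamma$, where $V_\nu$ is spanned by the four classes $E_a$ that come from $\nu$. We declare the basis $(E_a)$ to be orthonormal. The $24$ unit vectors $\pm E_a$ and $\frac12\sum\pm E_a$ in $V_\nu$ form a root system $R_\nu$ of type $D_4$.

\begin{cor}\label{cor:roots}
For each $r\in R_\nu$, some element of $\Delta$ acts orthogonally on $H_2(M_\J)$ and maps one of the classes $E_a$ to $r$.
\end{cor}

\begin{proof}
In the original coordinates, take $\Pi=\langle e_4,e_5\rangle$, $\langle e_2,e_3\rangle$, $\langle e_1,e_3\rangle$ for $\nu=\alpha,\beta,\gamma$, respectively. The shifts listed in the proof of Lemma \ref{lem:group} show that $G_\Pi$ is trivial. So if $B$ is a component of a singular fibre, the classes $gB$ are pairwise orthogonal, and the product of the reflections in them satisfies the hypotheses of Proposition \ref{prop:walls}.

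The resulting element of $\Delta$ permutes the Thom classes of the other eight components up to sign. On $V_\nu=H_2(S)_G$, it acts as the reflection in the image of $B$. The image of $u$ vanishes because $\chi_i\neq1$. So the image of $B$ is $\pm E_a$ if $B$ is exceptional, and it has the form $\frac12\sum\pm E_a$ if $B$ is central. These reflections generate the Weyl group of $R_\nu$, which is transitive on $R_\nu$.
\end{proof}

\begin{cor}\label{cor:transvection}
Let $\nu=\alpha$. Take $i=3$ and $\Pi=\langle e_4,e_7\rangle$ for $\Gamma_\J$, and take $i=1$ and $\Pi=\langle e_4,e_5\rangle$ for $\Gamma'$. For an exceptional curve $E_p$, put $w=\sum_g\chi_i(g)\,gE_p\in L_i$. Then some element of $\Delta$ acts on $dx^i\wedge L_i\subseteq H^3(M)$ by the Eichler transvection
\[
h_w(y)=y+(y\cdot u)\,w-(y\cdot w)\,u-\tfrac12w^2\,(y\cdot u)\,u ,
\]
which has infinite order on $L_i$.
\end{cor}

\begin{proof}
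For $\Gamma_\J$, the group $G_\Pi$ is trivial. For $\Gamma'$, it is generated by $\delta_2$ and $\gamma\delta_1$, and both preserve $dx^3$. So the assumption on $G_\Pi$ in Proposition \ref{prop:walls} holds in both cases. Since $u^2=u\cdot w=0$, the formula defines an isometry of the even lattice $H^2(S;\Z)$. It is the identity on $L_i^\perp$, so it commutes with $G$, and it fixes $u$. Finally, $h_w^l=h_{lw}$, and $w\neq0$ because $G$ permutes the exceptional curves freely.
\end{proof}

\section{Whitehead Products of the Bundles}\label{sec:whitehead}

In this section $M=M_\J$, and we use complex coefficients. For a simply connected space $Y$, we write $L(Y)=\pi_\ast(\Omega Y)\otimes\C$ for its homotopy Lie algebra, see \cite{FHT}. The degree one part of $L(M)$ is $V=V_\alpha\oplus V_\beta\oplus V_\gamma$.

\begin{lemma}\label{lem:derivation}
For each $r\in R_\nu$ there is a class in $\pi_2(\hMod(M),[\varphi_\J])$ whose bundle $\mathcal E\to S^2$ has a section $\sigma$ such that, in $L(\mathcal E)$,
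\[
[\sigma,x]=\langle x,r\rangle\,[r,r]\qquad\text{for all }x\in V.
\]
\end{lemma}

\begin{proof}
First let $r=E_a$. We take the bundle obtained by varying $\zeta_a$, and a constant section $\sigma$ in the flat region. For $b\neq a$, the class $E_b$ is represented in the part of the bundle that is a product, so $[\sigma,E_b]=0$.

Over a point of $T_a$, the exceptional curves of all fibres together form the space of pairs of a vector $\zeta_a$ and an $I_{\zeta_a}$-complex line. This is the Grassmannian $S^2\times S^2$ of oriented planes in $\R^4$, and the first projection is the bundle projection. The class $\tau_a$ restricts to twice the Euler class of the tautological plane bundle, so it has degree $\pm2$ on both factors, compare \cite[Section 4]{CGH}. The first factor is a section $\sigma'$ with $[\sigma',E_a]=0$. The difference $\sigma'-\sigma$ lies in $V$, and evaluating the classes $\tau_b$ shows that it is $\pm E_a$. Hence $[\sigma,E_a]=[E_a,E_a]$ for one of the two orientations of the base.

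For general $r$, we change the identification of the fibre with $M$ by a diffeomorphism from Corollary \ref{cor:roots}. This transforms the formula for $E_a$ into the formula for $r$. Since the diffeomorphism lies in $\Delta$, the new sphere lies in the same path component of $\hMod(M)$, and we join it to the base point by a path.
\end{proof}

To evaluate iterated brackets, we map $L(M)$ to an explicit algebra. Let $q_\nu=\sum E_a\otimes E_a$, summed over the basis of $V_\nu$. Put $U_\nu=T(V_\nu)/(q_\nu)$, where $T$ denotes the tensor algebra, and let $U=U_\alpha\ast U_\beta\ast U_\gamma$ be the free product.

\begin{lemma}\label{lem:kappa}
There is a homomorphism of graded Lie algebras $\kappa\colon L(M)\to U$ that is the identity on $V$.
\end{lemma}

\begin{proof}
The five-tori $\{x_6=x_7=0\}$, $\{x_6=\frac14,\,x_7=0\}$ and $\{x_5=x_7=\frac14\}$ have stabilisers $\langle\alpha\rangle$, $\langle\beta\rangle$ and $\langle\gamma\rangle$, and their twelve translates under $\Gamma_\J$ are pairwise disjoint. So their images in $O$ have disjoint neighbourhoods of the form $T^3\times(T^2\times B^2)/\Z_2$. Choose $\zeta$ such that the three factors $T^2$ are complex. Then $M$ contains three disjoint subsets $T^3\times N_\nu$, where $N_\nu$ is a plumbing neighbourhood of the central curve and three exceptional curves of a $\tilde D_4$-fibre. By the proof of Corollary \ref{cor:roots}, the map $H_2(N_\nu)\to V_\nu$ is an isomorphism that takes the intersection form to $-2\langle\cdot,\cdot\rangle$.

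Collapsing the complement and projecting away $T^3$ gives a map $M\to Y=\bigvee_\nu N_\nu/\partial N_\nu$, which is an isomorphism on $H_2$. Up to homotopy, $N_\nu/\partial N_\nu$ is a wedge of four two-spheres with one four-cell. The attaching class is determined by the cup product, so it is a multiple of $q_\nu$. The Adams-Hilton model of $Y$ is therefore the tensor algebra on $V$ and three further generators whose differentials are multiples of the $q_\nu$. Sending these generators to zero gives an algebra homomorphism $H_\ast(\Omega Y)\to U$. We let $\kappa$ be its composition with $L(M)\to L(Y)\to H_\ast(\Omega Y)$.
\end{proof}

\begin{lemma}\label{lem:algebra}
\begin{itemize}
\item[(i)] If $\xi\in U$ is homogeneous of positive degree and $[\xi,V_\nu]\subseteq U_\nu$ for all $\nu$, then $\xi=0$.
\item[(ii)] Any three linearly independent roots $x_1,x_2,x_3\in R_\nu$ generate a free associative subalgebra of $U_\nu$.
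\end{itemize}
\end{lemma}

\begin{proof}
(i) In a suitable basis of $V_\nu$, we have $q_\nu=y_1y_2+y_2y_1+y_3y_4+y_4y_3$. The word $y_1y_2$ does not overlap itself, so by the diamond lemma the words that avoid it form a basis of $U_\nu$. Hence left multiplication by $y_3$ is injective on $U_\nu$.

As a $U_\nu$-bimodule, the free product splits as $U=U_\nu\oplus(U_\nu\otimes Q\otimes U_\nu)$ for a graded vector space $Q$. The second component $\xi'$ of $\xi$ satisfies $y_3\xi'=\pm\xi'y_3$. Suppose that $\xi'\neq0$, and let $d$ be the largest degree of a left tensor factor that occurs in it. Then $y_3\xi'$ has a non-zero term whose left factor has degree $d+1$, but $\xi'y_3$ has none. So $\xi\in U_\nu$ for all three $\nu$, and hence $\xi=0$.

(ii) Choose a unit vector $x_4\in V_\nu$ orthogonal to the three roots. Then $q_\nu=q'+x_4^2$ with $q'\in T(x_1,x_2,x_3)$. We define a homomorphism from $U_\nu$ to the $2\times2$-matrices over $T(x_1,x_2,x_3)$ by sending $x_j$ to $\operatorname{diag}(x_j,x_j)$ for $j\leq3$, and $x_4$ to $\left(\begin{smallmatrix}0&-q'\\1&0\end{smallmatrix}\right)$. Its composition with $T(x_1,x_2,x_3)\to U_\nu$ is injective.
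\end{proof}

Choose one root from each of the $36$ pairs $\pm r$, and let $W$ be the wedge of the corresponding spheres from Lemma \ref{lem:derivation}. We obtain a map $W\to\hMod(M)$ and a bundle $\mathcal E\to W$ with a section $\sigma$. The free Lie algebra $L(W)$ acts on the free Lie algebra $\mathbb L(V)\subseteq T(V)$ by derivations $D_\Phi$, where the generator that belongs to $r$ acts by
\[
D_r(x)=\langle x,r\rangle[r,r]=2\langle x,r\rangle\,r^2\qquad\text{for }x\in V.
\]
Let $\bar D_\Phi\in\Hom(V,U)$ be the composition of $D_\Phi|_V$ with the projection $T(V)\to U$.

\begin{prop}\label{prop:detect}
If $\Phi\in L(W)_n$ maps to zero in $\pi_{n+1}(B\Diff(M)_0)\otimes\C$, then $\bar D_\Phi=0$.
\end{prop}

\begin{proof}
By linearity, we may assume that $\Phi$ is represented by a map $S^{n+1}\to W$ along which $\mathcal E$ pulls back to $S^{n+1}\times M$. The section $\sigma$ pulls back to the graph of a class $\xi\in\pi_{n+1}(M)$, so $[\sigma_\ast\Phi,x]=[\xi,x]$ for $x\in V$. Because of the section, $L(M)$ embeds into $L(\mathcal E)$. By Lemma \ref{lem:derivation} and the Jacobi identity, $[\sigma_\ast\Phi,x]$ is the image of $D_\Phi(x)$ under $\mathbb L(V)\to L(M)$. Applying $\kappa$ gives
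\[
\bar D_\Phi(x)=[\kappa(\xi),x].
\]
Every $D_r$ preserves each of the three subalgebras $T(V_\nu)$. So $[\kappa(\xi),V_\nu]\subseteq U_\nu$, and $\kappa(\xi)=0$ by Lemma \ref{lem:algebra}(i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
By Theorem \ref{thm:comparison} and Proposition \ref{prop:detect}, the rank of $\pi_{n+1}(X)$ is at least the dimension of $\{\bar D_\Phi:\Phi\in L(W)_n\}$. Brackets of roots from $R_\nu$ act trivially on $V_\mu$ for $\mu\neq\nu$. So the contributions of the three root systems are linearly independent, and it suffices to consider one of them. In a suitable orthonormal basis, its roots are $(\pm b_i\pm b_j)/\sqrt2$ with $i\neq j$.

Let $n=1$, and identify symmetric tensors with polynomials. The twelve cubics $r^3$ are linearly independent, because their span contains the twelve cubics
\[
(b_i+b_j)^3+(b_i-b_j)^3=2b_i^3+6b_ib_j^2,\qquad i\neq j.
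\]
Suppose that $\sum c_r\bar D_r=0$, and put $F=\sum c_rr^3$. Then all partial derivatives of $F$ are multiples of $q_\nu$. By Euler's identity, $F=\ell q_\nu$ for a linear form $\ell$. So each product $\ell\,\partial_xq_\nu$ is a multiple of the irreducible quadric $q_\nu$, which forces $\ell=0$. Hence the twelve maps $\bar D_r$ are linearly independent, and $\rk\pi_2(X)\geq36$.

For general $n$, consider the roots $x_j=(b_j+b_4)/\sqrt2$ for $j=1,2,3$, which we may assume to be among the chosen ones. They are linearly independent, and no two are orthogonal. The odd derivations $D_j=D_{x_j}$ preserve $T(x_1,x_2,x_3)$, and they satisfy $D_j^2=0$ because $D_j(x_j^2)=0$. So they define an action of the Lie algebra
\[
\mathfrak g=\mathbb L(D_1,D_2,D_3)\big/\bigl([D_1,D_1],[D_2,D_2],[D_3,D_3]\bigr).
\]
Call a sequence in $\{1,2,3\}$ \emph{reduced} if consecutive entries are distinct. The products $D_{j_n}\cdots D_{j_1}$ for reduced sequences $j$ form a basis of the enveloping algebra $U\mathfrak g$.

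Let $j$ and $k$ be reduced sequences of length $n$. We claim that the word $x_{k_1}\cdots x_{k_n}x_{k_n}$ has a non-zero coefficient in $D_{j_n}\cdots D_{j_1}(x_1)$ if and only if $j=k$. This is clear for $n=1$. The derivation $D_{j_n}$ replaces one letter by $x_{j_n}x_{j_n}$, with a non-zero coefficient, and the only double letter of our word is at its end. So the word can only arise if $j_n=k_n$, and only from a word $x_{k_1}\cdots x_{k_{n-1}}x_l$ in $D_{j_{n-1}}\cdots D_{j_1}(x_1)$. For $n\geq2$, this shorter word must also contain a double letter, so $l=k_{n-1}$. The claim follows by induction.

Hence evaluation at $x_1$ is injective on $U\mathfrak g$. By Lemma \ref{lem:algebra}(ii), it remains injective after projection to $U_\nu$. So $\rk\pi_{n+1}(X)\geq3\dim\mathfrak g_n$. The Hilbert series of $U\mathfrak g$ is $(1+z)/(1-2z)$, and that of $UL(S^2\vee S^2)$ is $1/(1-2z)$. By the Poincar\'e-Birkhoff-Witt theorem, $\dim\mathfrak g_n=\rk\pi_{n+1}(S^2\vee S^2)$ for all $n\geq2$. This number is positive, as $L(S^2\vee S^2)$ is free on two generators of degree one.
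\end{proof}

\section{Cycles of Symmetric Structures}\label{sec:cycles}

\subsection{The Locus of an Involution}
Let $f\neq\id$ be an involution of $M$ that preserves a torsion-free $\GTwo$-structure. The fixed space of an involution in $\GTwo$ is an associative three-plane. So $\Fix(f)$ is a three-manifold, and every $f$-invariant $\GTwo$-structure orients it. We fix an orientation of $\Fix(f)$ and regard it as part of $f$. Let
\[
Z(f)\subseteq\Mod(M)
\]
be the set of classes of $f$-invariant torsion-free structures that induce this orientation. We write $H^\pm$ for the eigenspaces of $f^\ast$ on $H^3(M)$.

\begin{lemma}\label{lem:locus}
The set $Z(f)$ is open and closed in $P^{-1}(H^+)$. In particular, it is a closed submanifold of $\Mod(M)$ of codimension $\dim H^-$ with trivial normal bundle. Any pairwise disjoint family of such sets is locally finite.
\end{lemma}

\begin{proof}
Given $\varphi$, choose a slice $S_\varphi$ so small that all its elements are positive on the oriented associative planes of $\varphi$. Suppose that some element of $S_\varphi$ represents a point of $Z(f)$. Then it is invariant under a $\Diff(M)_0$-conjugate $f'$ of $f$, and it induces the corresponding orientation of $\Fix(f')$. By Theorem \ref{thm:slice}(ii), we have $f'\in\Aut(\varphi)$. So $f'$ acts on $S_\varphi$, and by Theorem \ref{thm:slice}(i) it fixes exactly the elements whose class lies in $H^+$. All of these induce the same orientation of $\Fix(f')$.

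Thus $[\varphi]$ has a neighbourhood $N$, independent of $f$, with the following property: if $Z(f)$ meets $N$, then $[\varphi]\in Z(f)$ and $Z(f)\cap N=P^{-1}(H^+)\cap N$. All assertions follow from this.
\end{proof}

\subsection{Intersection with the Families of Resolutions}
We choose a translation $f$ of $T^7$, a subset $\mathsf B\subseteq\mathsf A$ with $m$ elements, and a vector $n$ as follows:
\[
\begin{array}{c|c|l|c|c}
\Gamma&f&\mathsf B&m&n\\\hline
\Gamma_\J&x\mapsto x+\frac12e_6&\text{the components of $\alpha$ and $\beta$}&8&e_1\\
\Gamma'&x\mapsto x+\frac12e_4&\text{the component of $\alpha$}&1&e_3
\end{array}
\]
The map $f$ commutes with $\Gamma$, so it defines an involution of $O$. It has two properties.
\begin{itemize}
\item[(a)] Each fixed torus over $\mathsf B$ is preserved by an element of $f\Gamma$ that acts on it as a half-turn about the direction $n$, with fixed points.
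\item[(b)] Each other fixed torus is tangent to a translation in $f\Gamma$.
\end{itemize}
For $\Gamma_\J$, property (a) is realised on the $\alpha$-tori and the $\beta$-tori, respectively, by
\[
f\beta(x)=(x_1,-x_2,-x_3,x_4,x_5,-x_6,-x_7),\qquad
f\alpha(x)=(x_1,x_2,x_3,-x_4,-x_5,\tfrac12-x_6,-x_7),
\]
and $e_6$ is tangent to the $\gamma$-tori. For $\Gamma'$, property (a) is realised by
\[
f\delta_2(x)=(-x_1,\tfrac12-x_2,x_3,-x_4,x_5,x_6,-x_7).
\]
The vector $e_4$ is tangent to the tori of $\beta$, $\gamma$ and $\delta_1$. The map $f\alpha\gamma\delta_1\delta_2$ is the translation by $\frac12(e_3+e_5)$, which is tangent to the tori of $\delta_2$.

For $\Gamma_\J$, we set $\zeta_a=e_2$ on the four components of $\gamma$. Varying the remaining parameters gives, for either group, a smooth map
\[
\Sigma\colon(S^2)^{\mathsf B}\to X,\qquad\zeta\mapsto[\tilde\varphi_{\zeta,t}].
\]
We call $\zeta$ a \emph{pole} if $\zeta_a=\pm n$ for all $a\in\mathsf B$, and the \emph{north pole} if all signs are positive. We call an isometry of $O$ \emph{diagonal} if it is induced by an affine map of $\R^7$ whose linear part is a diagonal matrix in $\GTwo$. At a pole, every torus is resolved along a coordinate axis that depends only on its tangent space. Hence every diagonal isometry lifts to $M_\zeta$ and preserves the glued pair, so it also preserves $\tilde\varphi_{\zeta,t}$. We need the following converse.

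\begin{lemma}\label{lem:rigid}
Let $\zeta$ be a pole and let $t$ be sufficiently small. Then every $g\in\Aut(\tilde\varphi_{\zeta,t})$ that acts trivially on $\pi^\ast H^3(O)$ is the lift of a diagonal isometry.
\end{lemma}

\begin{proof}
The isometries of the flat orbifold $O$ are induced by affine maps. They form a finite group, because the linear parts of $\Gamma$ have no common fixed vector. By the $C^0$-estimate in Theorem \ref{thm:perturb}, the map $\pi\colon M_\zeta\to O$ changes distances by $o(1)$ as $t\to0$. So by the Arzel\`a-Ascoli theorem, there is for every $g\in\Aut(\tilde\varphi_{\zeta,t})$ an isometry $\bar g$ of $O$ such that $\pi g$ and $\bar g\pi$ are $o(1)$-close, uniformly in $g$. For small $t$, the isometry $\bar g$ is unique and $g\mapsto\bar g$ is a homomorphism.

This homomorphism is injective, by the argument for Newman's theorem \cite{Dress}. Indeed, suppose that $g$ has prime order $p$ and lies in the kernel. Fix a small Euclidean ball $B$ in the regular part of $O$. On the invariant open set $\bigcup_lg^l(B)$, we form the map $\frac1p\sum_lg^l$ in Euclidean coordinates. It is $o(1)$-close to the inclusion, so it has degree one over the points near the centre of $B$. But it is invariant under the orientation preserving map $g$, and the preimage of a generic point consists of free orbits. So its degree is divisible by $p$, which is a contradiction.

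For small $t$, the maps $\pi g$ and $\bar g\pi$ are homotopic. So if $g$ acts trivially on $\pi^\ast H^3(O)$, then the linear part of $\bar g$ fixes each monomial of $\varphi^\std$. It therefore lies in $\GTwo$ and preserves the seven corresponding three-planes. Their pairwise intersections are the coordinate axes, so $\bar g$ is diagonal. By injectivity, $g$ is the lift of $\bar g$.
\end{proof}

We fix such a $t$. From now on, $f$ denotes the lift of our involution to the fibre $M$ over the north pole, with $\Fix(f)$ oriented by the torsion-free structure there.

\begin{prop}\label{prop:intersection}
The submanifold $Z(f)$ has codimension $2m$. The map $\Sigma$ meets it only at the north pole, and the intersection is transverse.
\end{prop}

\begin{proof}
We compute $f^\ast$ on the decomposition \eqref{eq:cohomology}. It is trivial on $\pi^\ast H^3(O)$, and by (b) it is trivial on the summands that do not belong to $\mathsf B$. At any pole, consider a diagonal isometry that preserves $T_a$, for $a\in\mathsf B$, and has linear part $D\in\mathrm{SO}(3)$ along $T_a$. Write $Dn=\epsilon n$. The isometry is holomorphic in the normal directions if $\epsilon=1$, and antiholomorphic otherwise. Hence
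\begin{equation}\label{eq:action}
\text{its lift acts on }H^1(T_a)\wedge\tau_a\text{ by }\epsilon D.
\end{equation}
By (a), the space $H^-$ is therefore spanned by the $2m$ classes $dx^j\wedge\tau_a$, where $a\in\mathsf B$ and $e_j\perp n$ is tangent to $T_a$. The space $H^+$ is the annihilator of the corresponding cycles $S^1_j\times E_a$. By \eqref{eq:periods}, the map $P\circ\Sigma$ meets $H^+$ exactly at the $2^m$ poles, and it does so transversely.

Now let $\zeta$ be a pole with $\Sigma(\zeta)\in Z(f)$. Then $\Aut(\tilde\varphi_{\zeta,t})$ contains an involution $g$ such that $g^\ast=f^\ast$ on $H^3(M)$ and
\begin{equation}\label{eq:fixclass}
[\Fix(g)]=[\Fix(f)]\in H_3(M),
\end{equation}
where $\Fix(g)$ is oriented by $\tilde\varphi_{\zeta,t}$. By Lemma \ref{lem:rigid}, $g$ is the lift of a diagonal isometry.

Let $a\in\mathsf B$. As $g^\ast=f^\ast$, the map $g$ preserves the component $a$. Taking determinants in \eqref{eq:action} shows that $\epsilon=1$ and that $D$ is the half-turn about $n$. In the normal directions, $g$ is therefore given by $(v_1,v_2)\mapsto(v_1,-v_2)$ in suitable $I_{\zeta_a}$-linear coordinates. The fixed set of this map on the blow-up $T^\ast\CP^1$ consists of two cotangent fibres. So near $T_a\times\CP^1$, the set $\Fix(g)$ is a possibly empty union of products of a circle in direction $n$ with a cotangent fibre.

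The glued three-form restricts to $-\zeta_a^\flat\wedge\omega_t$ on these products, and $\tilde\varphi_{\zeta,t}$ induces the same orientation because it is $C^0$-close. The class $\tau_a$ integrates to $1$ over a cotangent fibre with its complex orientation. Consequently,
\[
\bigl\langle\zeta_a^\flat\wedge\tau_a,[\Fix(g)]\bigr\rangle\leq0 .
\]
For $f$ at the north pole, the union is non-empty by (a), so $\langle n^\flat\wedge\tau_a,[\Fix(f)]\rangle<0$. By \eqref{eq:fixclass}, this excludes $\zeta_a=-n$. Hence $\zeta$ is the north pole.
\end{proof}

\subsection{Infinitely Many Disjoint Cycles}
We can now prove a statement that implies Theorems \ref{thm:B} and \ref{thm:D}.

\begin{theorem}\label{thm:wedge}
Let $m=8$ for $M_\J$ and $m=1$ for $M'$. There are maps
\[
\bigvee_{l\in\Z}(S^2)^m\longrightarrow X\longrightarrow\bigvee_{l\in\Z}S^{2m}
\]
whose composition induces an isomorphism on $H_{2m}(\,\cdot\,;\Z)$.
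\end{theorem}

\begin{proof}
Let $h\in\Delta$ be the diffeomorphism from Corollary \ref{cor:transvection}. For both groups, we have $e_i\perp n$. So $f^\ast$ preserves $dx^i\wedge L_i$. It acts as $+1$ on the classes that come from $T^7$, and as $-1$ on their orthogonal complement, which is spanned by exceptional classes. It is thus an isometry of $L_i$ that fixes $u$ and maps $w$ to $-w$. Therefore
\[
f^\ast h_wf^\ast=h_{-w}=h_w^{-1}\qquad\text{on }dx^i\wedge L_i.
\]

Put $f_l=h^{-l}fh^l$ and $Z_l=(h^l)^\ast Z(f)=Z(f_l)$. For $l\neq l'$, the product $f_lf_{l'}$ acts on $dx^i\wedge L_i$ as $h_w^{\pm2(l-l')}$, which has infinite order. If $[\varphi]\in Z_l\cap Z_{l'}$, then the finite group $\Aut(\varphi)$ contains elements isotopic to $f_l$ and to $f_{l'}$, which is impossible. So the $Z_l$ are pairwise disjoint, and by Lemma \ref{lem:locus} they form a locally finite family. In particular, only finitely many of them meet the compact image of $\Sigma$. After replacing $h$ by a power, we may assume that only $Z_0$ does.

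Since $h\in\Delta$, the maps $\Sigma_l=(h^l)^\ast\circ\Sigma$ take values in $X$. By Proposition \ref{prop:intersection}, the map $\Sigma_l$ meets $Z_l$ transversely in a single point, and it misses $Z_{l'}$ for $l'\neq l$. We join the $\Sigma_l$ to a base point to obtain the first map. The union of the sets $Z_l\cap X$ is a closed submanifold of $X$ with trivial normal bundle of rank $2m$. Collapsing the complement of a tubular neighbourhood, with one sphere for each $l$, gives the second map. The composition has degree $\pm1$ from the $l$-th summand to the $l$-th sphere, and degree zero to all other spheres.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
For $m=1$, the composition in Theorem \ref{thm:wedge} is a homology equivalence of simply connected CW complexes, hence a homotopy equivalence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:D}]
The first assertion follows from Theorem \ref{thm:wedge} with $m=8$. The first map in that theorem lifts to the universal cover $\tilde X$, so $H_{16}(\tilde X;\Q)$ is infinite-dimensional. By the Serre spectral sequences of the Postnikov tower, this is impossible if $\pi_2(X),\dots,\pi_{16}(X)$ all have finite rank. Finally, if one higher homotopy group of a connected finite-dimensional CW complex has infinite rank, then infinitely many do, see \cite[Section 10]{FH}.
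\end{proof}

\appendix
\section{Resolving Quotients of \texorpdfstring{$T^3\times K3$}{T3 x K3} in Families}\label{sec:appendix}

In this appendix we prove Proposition \ref{prop:loop}. A single orbifold $(T^3\times S)/G$ can be resolved by the method of Joyce and Karigiannis \cite{JK}. We need to resolve families, and to join the result to the structures $\tilde\varphi_{\zeta,t}$. Our singularities are locally products of a circle with a Calabi-Yau orbifold, which allows a direct construction with K\"ahler potentials.

Let $(Y,\omega,\Omega)$ be a Calabi-Yau threefold, not necessarily complete. Let $\iota$ be an involution that preserves $\omega$ and $\Omega$ and whose fixed set is a compact curve $C$. The form $\Omega$ extends to a holomorphic volume form on the blow-up $\hat Y$ of $Y/\iota$ along $C$.

\begin{lemma}\label{lem:local}
For small $t$ there are K\"ahler forms $\omega_t$ on $\hat Y$, equal to $\omega$ outside a fixed small neighbourhood of $C$, with the following property. Over this neighbourhood, the pair \eqref{eq:CY} defined by $(\omega_t,\Omega)$ on $S^1\times\hat Y$ satisfies the conditions of a $\bigl(K,K(t\,|\!\log t|)^{1/2}\bigr)$-pair at scale $t$.

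The construction is continuous and uniform in compact families. It can be made equivariant under a finite group of holomorphic or antiholomorphic isometries that commute with $\iota$. Any two sets of auxiliary choices are joined by a path, and in the flat case one choice gives \eqref{eq:glue}.
\end{lemma}

\begin{proof}
Cover $C$ by finitely many holomorphic charts $(z,v)\in\C\times\C^2$, indexed by $a$, in which $\iota(z,v)=(z,-v)$. Call a function \emph{regular} if it is a smooth function of $z,v_1^2,v_1v_2,v_2^2$. Invariant holomorphic functions are regular, so this notion does not depend on the chart. Regular functions are smooth on $\hat Y$. Choose a regular partition of unity $\eta_a$ near $C$, and invariant local potentials $\phi_a$ for $\omega$. Taylor expansion in $v$ gives
\[
\phi_a=\phi_a^0+H_a+O(|v|^4),
\]
where $\phi_a^0$ is regular and $H_a$ is a Hermitian form in $v$ that depends on $z$. It represents the metric of the normal bundle of $C$. Put
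\[
\rho=\Bigl(\sum_a\eta_aH_a^2\Bigr)^{1/2},\qquad R_a=\phi_a-\phi_a^0-\rho,\qquad R=\sum_a\eta_aR_a .
\]
The normal coordinates of two charts differ by a matrix of invariant holomorphic functions. Hence $\rho=H_a\,(1+O(|v|^2))$ and $R=O(|v|^4)$. Moreover, in the coordinates $(z,v_1^2,v_2/v_1)$ on $\hat Y$, the function $\rho^2$ is $|v_1^2|^2$ times a smooth positive function. The differences $\phi_a-\phi_b$ are invariant and pluriharmonic, so the $R_a-R_b$ are regular. Therefore
\[
\phi_a':=\phi_a-\rho-R=\phi_a^0+\sum_b\eta_b(R_a-R_b)
\]
is regular. We define
\[
\omega_t=\omega+dd^c\Bigl(\psi(\rho/\rho_0)\,t^2k(\rho/t^2)-\psi(\rho/t^2)\,R\Bigr).
\]
Where $\rho\leq t^2$, this form has the potential $\phi_a'+\rho+t^2k(\rho/t^2)$. This is the sum of $\phi'_a$, of $t^2\log\rho$ and of a smooth function of $\rho^2$. So $\omega_t$ extends smoothly to $\hat Y$.

Let $F=\omega_t^3/\omega^3-1$. This function is smooth on $\hat Y$, because $\omega^3$ is a constant multiple of $\Omega\wedge\bar\Omega$. Outside any fixed neighbourhood of $C$, both $\omega_t-\omega$ and $F$ are $O(t^4)$ with all derivatives. For a point $y$ close to $C$, we change the chart affinely so that $z(y)=0$ and $\omega$ is standard at the origin. Put $\ell=t+|v(y)|$ and $\mu=t/\ell$. We pull back $\ell^{-2}\omega_t$ by $(z,v)\mapsto(\ell z,\ell v)$ to the region
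\[
|z|\leq1,\qquad\tfrac12\leq\mu+|v|\leq2
\]
in the blow-up. By the formulas above, the result extends smoothly to all parameters $\mu\in[0,1]$ and $\ell\in[-\ell_0,\ell_0]$, for some small $\ell_0>0$ and with bounds independent of $y$. For $\ell=0$, it is the product of $\C$ with the Eguchi-Hanson metric of parameter $\mu$. So if $\ell_0$ is small, then $\omega_t$ is positive and has bounded geometry at scale $\ell\geq t$ near $y$.

The rescaled function $F$ vanishes for $\ell=0$. It is $O(\mu^4)$ with all its derivatives in $\ell$, because of the decay of $k$. Replacing $\ell$ by $-\ell$ amounts to the map $(z,v)\mapsto(-z,-v)$, which fixes $y$ in the quotient. So the value at $y$ is an even function of $\ell$. In the original scale, we obtain
\[
|F(y)|\leq K\ell^2\mu^4=Kt^4\ell^{-2}\qquad\text{and}\qquad|dF(y)|\leq K .
\]

Since $(\omega_t,\sqrt{1+F}\,\Omega)$ is an $\mathrm{SU}(3)$-structure, the error $e$ is a combination of the closed forms $\omega_t^2$ and $dx\wedge\operatorname{Im}\Omega$. The coefficients are smooth functions of $F$ that vanish at $F=0$. So $|e|\leq K|F|$ and $|de|\leq K$. The region where $\ell$ is comparable to $2^jt$ has volume $O((2^jt)^4)$. Summing over $j$ gives
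\[
\|e\|_{C^0}\leq Kt^2,\qquad\|e\|_{L^2}\leq Kt^4|\!\log t|^{1/2},\qquad\|de\|_{L^{14}}\leq K,
\]
which is the required estimate.

In a family, charts and potentials can be chosen continuously near each parameter value, and we let the partition of unity depend on the parameter as well. For equivariance, we use all translates of the charts and potentials under the group, and we average the partition of unity. Two choices are joined by shrinking $\rho_0$ and taking convex combinations of the partitions of unity. In the flat case, linear charts give $\rho=|v|^2$ and $R=0$.
\end{proof}

We return to the notation of Section \ref{sec:monodromy} and assume without loss of generality that $i=1$. Let $\hat\omega^s$ be the K\"ahler form on $S$ given by \eqref{eq:glue} with parameter $s$, and let $\omega_2,\omega_3$ be the real and imaginary parts of the flat holomorphic volume form. Then
\[
\omega^s=(\hat\omega^s+\xi^s,\ c_s\omega_2,\ c_s\omega_3)
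\]
with an exact $(1,1)$-form $\xi^s$ and a constant $c_s=1+O(s^4)$. Estimates of the following kind are well known, see for example \cite{Donaldson}. We include a proof of the version we need.

\begin{lemma}\label{lem:kummer}
With respect to $\hat\omega^s$, we have $\|\xi^s\|_{L^2}\leq Ks^4$ and $|\nabla^j\xi^s|\leq K_js^{2-j}$. On compact sets disjoint from the exceptional curves, $\xi^s$ is $O(s^4)$ with all derivatives.
\end{lemma}

\begin{proof}
Write $c_s^2\omega_2^2=(1+F)(\hat\omega^s)^2$. The function $F$ is $O(s^4)$ with all derivatives. By Yau's theorem, there is a continuous path of K\"ahler forms $\hat\omega^s+\xi_\theta$ in the same class, from $\xi_0=0$ to $\xi_1=\xi^s$, such that
\begin{equation}\label{eq:MA}
d\xi_\theta=0,\qquad(2\hat\omega^s+\xi_\theta)\wedge\xi_\theta=\theta F\,(\hat\omega^s)^2 .
\end{equation}
Suppose that $\|\xi_\theta\|_{C^0}\leq\varepsilon$ for a small constant $\varepsilon$ independent of $s$. By \eqref{eq:MA}, the self-dual part satisfies $|\xi_\theta^+|\leq K(|F|+\varepsilon|\xi_\theta|)$. Since $\xi_\theta$ is exact, we have $\|\xi_\theta\|_{L^2}^2=2\|\xi_\theta^+\|_{L^2}^2$. It follows that $\|\xi_\theta\|_{L^2}\leq Ks^4$.

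Consider a ball of radius $\ell\leq1$ on which $\hat\omega^s$ has bounded geometry at scale $\ell$. The Evans-Krylov and Schauder estimates bound $\xi_\theta$ with all derivatives at that scale. So \eqref{eq:MA} is a linear elliptic system for $\xi_\theta$ with controlled coefficients, and at the centre of the ball we get
\[
|\nabla^j\xi_\theta|\leq K_j\ell^{-j}\bigl(\ell^{-2}\|\xi_\theta\|_{L^2}+s^4\bigr)\leq K_j\,s^4\ell^{-2-j}.
\]
We can take $\ell$ comparable to $s$ everywhere, and comparable to $1$ away from the exceptional curves. In particular, $\|\xi_\theta\|_{C^0}\leq Ks^2<\varepsilon/2$ for small $s$. By continuity in $\theta$, our supposition holds on all of $[0,1]$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:loop}]
By Lemma \ref{lem:group}, the fixed sets of the non-trivial elements of $G$ on $T^3\times S$ are pairwise disjoint. Each component is the product of a circle in a direction $e_j$ with a surface in $S$ that misses the exceptional curves. Choose invariant neighbourhoods $N\Subset N'$ of these surfaces, with smooth boundary and away from the exceptional curves. We may assume that $\rho_0$ is so small that $\hat\omega^s$ is flat on $N'$.

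Consider an equivariant triple of closed two-forms on $S$ that is hyperk\"ahler on $N$. Near a fixed component in direction $e_j$, the pair \eqref{eq:triple} has the form \eqref{eq:CY} with $x=x^j$, so Lemma \ref{lem:local} applies. For small $t$, it turns \eqref{eq:triple} into a pair of closed forms on a resolution of $(T^3\times S)/G$. For the triple $(\hat\omega^s,\omega_2,\omega_3)$ and $t=s$, this is the pair that defines $\tilde\varphi_{\zeta,s}$. We deform it in three steps.

\emph{Step 1.} Set $\xi^0=0$ and $c_0=1$. By Lemma \ref{lem:kummer}, the forms $\xi^{s'}|_{N'}$ depend continuously on $s'\in[0,s]$. By Hodge theory on the closure of $N'$ and averaging over $G$, they have equivariant primitives $a^{s'}$ that are continuous in $s'$ and are $O(s^4)$ with all derivatives. Let $\eta$ be an invariant cut-off function supported in $N'$ and equal to $1$ on $N$. Keeping $t=s$, we use the triples
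\[
\bigl(\hat\omega^s+d(\eta\,a^{s'}),\ c_{s'}\omega_2,\ c_{s'}\omega_3\bigr),\qquad0\leq s'\leq s .
\]
On $N$, they agree with $\omega^{s'}$. So they are hyperk\"ahler there, and they belong to a compact family that is independent of $s$.

\emph{Step 2.} We interpolate linearly between the last of these triples and $\omega^s$. The two agree on $N$.

In both steps, Lemma \ref{lem:kummer} shows that the triple differs from $(\hat\omega^s,\omega_2,\omega_3)$ by $O(s^4)$ in $L^2$, and by $O(s^{2-j})$ in the $j$-th derivative. Together with Lemma \ref{lem:local}, this gives $\bigl(K,K(s\,|\!\log s|)^{1/2}\bigr)$-pairs at scale $s$, with $K$ independent of $s$.

\emph{Step 3.} The triple $\omega^s$ is hyperk\"ahler everywhere, so the only error now comes from Lemma \ref{lem:local}. For every $t\leq s$ we get a $\bigl(K,K(t\,|\!\log t|)^{1/2}\bigr)$-pair at scale $t$, again with $K$ independent of $s$. We decrease $t$ as far as we like.

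If $s$ is small, Theorem \ref{thm:perturb} applies throughout. So for all small $t$, the torsion-free structure obtained from $\omega^s$ lies in $X$. All resolutions in this deformation map to the same space $(T^3\times S)/G$, so the identification of $H^\ast(T^3\times S)^G$ with a subspace of $H^\ast(M)$ is unchanged.

Finally, we apply Lemma \ref{lem:local} and Theorem \ref{thm:perturb} to the given compact family of $G$-triples, with $t$ sufficiently small. We obtain an $M$-bundle over the circle with a fibrewise torsion-free $\GTwo$-structure, whose fibre over the base point lies in $X$. Its monodromy therefore belongs to $\Delta$. The fibrewise blow-down map shows that the monodromy acts on $H^\ast(T^3\times S)^G$ as $\id\otimes h$. The exceptional sets form a subbundle, so their Thom classes are permuted up to sign.
\end{proof}

\end{document}
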